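\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R^\star}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\Grad}{\textsc{Gradient}}
\newcommand{\Explore}{\textsc{Explore}}

\title{The Minimax Regret of Robust Contextual Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study contextual pricing with linear valuations in dimension $d$, over $T$ rounds, when up to $C$ of the binary sale signals are corrupted. For known $C$ and every $T\ge d^2(C+1)$, we prove that the minimax regret is
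\[
\Theta\Big(d\,(C+1)\,\log_{C+2}\big(C+2+\log_{2d}T\big)\Big).
\]
The upper bound holds for all $T$. It improves on both the $\cO(Cd+d^2\log T)$ bound of Castiglioni and Stradi (2026) and the $\cO(Cd\log\log T)$ bound of Gupta, Guruganesh, Paes Leme, and Schneider (2025). It is attained by a deterministic algorithm that has a randomized polynomial-time implementation. The lower bound applies to randomized algorithms, and shows that the rate $\cO(C+d\log T)$, proposed as a goal by Castiglioni and Stradi, is unattainable in their model. For unknown $C$, we obtain regret $\cO(Cd+d\log T\log(2/\delta))$ with probability $1-\delta$, again in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

In contextual pricing~\cite{CLP20,LPS21}, a seller sees a feature vector $u_t$, posts a price $p_t$, and learns one bit: whether $p_t$ is at most the buyer's valuation $v_t=\langle\theta^\star,u_t\rangle$. The vector $\theta^\star\in\mathbb R^d$ is unknown, and the regret is the revenue lost relative to posting $v_t$ in each round:
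\[
R_T=\sum_{t=1}^T\big(v_t-p_t\,\mathbb I\{p_t\le v_t\}\big).
\]
In the robust version~\cite{KLPS23}, an adversary may falsify the bit in $C$ rounds.

Two incomparable guarantees are known when the seller is given $C$. Gupta et al.~\cite{GGPS25} obtain $\cO(Cd\log\log T)$ and rule out $\cO(C+d\log\log T)$. Castiglioni and Stradi~\cite{CS26} separate $C$ from $T$ and obtain $\cO(Cd+d^2\log T)$, with a running time of order $T^d$. They ask whether $\cO(C+d\log T)$ is possible, and whether polynomial time is possible. The first of these is part of a broader question:
\begin{quote}
\emph{What is the optimal regret as a joint function of $d$, $C$, and $T$?}
\end{quote}
We answer it up to a universal constant for all $T\ge d^2(C+1)$, and we attain the optimal rate in polynomial time.

\subsection{Our Results and Techniques}

Let $\cR(d,C,T)$ be the minimax expected regret for known $C$, and define:
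\begin{equation}\label{eq:Lambda}
\Lambda=\log_{C+2}\big(C+2+\log_{2d}T\big)\ \ge 1 .
\end{equation}

\subsubsection*{Known Corruption Budget}

\begin{theorem*}[Theorems~\ref{thm:upper}, \ref{thm:time} and~\ref{thm:lower}]
For all $d,C,T$, a deterministic algorithm guarantees $R_T=\cO(d(C+1)\Lambda)$. A randomized implementation has the same expected regret and runs in time $\poly(d,T)$. Moreover, for $T\ge d^2(C+1)$:
\[
\cR(d,C,T)=\Theta\big(d(C+1)\Lambda\big).
\]
\end{theorem*}

For fixed $d$ and large $T$, the factor $\Lambda$ behaves like $\log\log T/\log(C+2)$. The theorem has the following consequences.
\begin{itemize}
\item For every fixed $\varepsilon>0$, the regret is $\cO(Cd+d\log^\varepsilon T)$. Indeed, $\Lambda=\cO(1)$ if $C+2\ge\log^{\varepsilon/2}T$, and otherwise $(C+1)\Lambda=\cO(\log^\varepsilon T)$. This is an improvement even for $d=1$, where the best additive bound was $\cO(C+\log T)$~\cite{KSCM26}.
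\item The term $Cd$ is necessary. Taking $C=d$ and $T=d^2(d+1)$ gives regret $\Omega(d^2)$, whereas $C+d\log T=\cO(d\log d)$.
\item For $C=0$, the rate is $d\log(2+\log_{2d}T)$, without the additive $d\log d$ of~\cite{LPS21}.
\end{itemize}
For $T<d^2(C+1)$, Theorem~\ref{thm:short} gives upper and lower bounds that match when $C=\cO(1)$, when $C\ge T^{1/3}$, and when $d\ge T^{2/3}$. We do not determine the rate in the remaining short-horizon cases.

\paragraph{Cutting a Cone}
We lift the parameter to $z^\star=(\theta^\star,1)$, so that each sale signal becomes a halfspace through the origin. We maintain a convex body $K$ that contains the origin, and we relax each cut by a fraction $\lambda$ of the extent of $K$ in the direction of the cut. The relaxed cut retains $\lambda K$, whatever the signal was. A false signal may therefore remove $z^\star$, but it keeps $\lambda z^\star$, and after $C$ false signals we still have $\lambda^Cz^\star\in K$. Hence a price is accurate whenever $K$ is thin enough in the corresponding direction. A single convex body both searches for the valuation and certifies it.

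\paragraph{Faster Scales}
Suppose the valuation is already certified to accuracy $w$. Posting a low quantile of $K$ makes each lost sale shrink the volume by a factor $w^{\Omega(1)}$. Overcoming the factor $\lambda^C$ then takes $\cO(d(C+1))$ lost sales. Within the same budget, we can improve the accuracy from $w$ to $w^{C+2}$, rather than to the usual $w^2$. Thus $\cO(\Lambda)$ levels suffice. At the first level no certificate is available, and a gradient method limits the cost of underpricing.

\paragraph{Lower Bound}
A seller who has posted at most $C$ prices just above the valuation cannot exclude that the valuation is higher and that all these refusals were false. This forces $C+1$ lost sales at each of $\Omega(\Lambda)$ scales. The adversary never has to spend its budget on the instance where these sales are lost, so the costs of $d$ different directions add up.

\subsubsection*{Unknown Corruption Budget}

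As in~\cite{CS26}, the adversary must now decide whether to corrupt a round before the price is drawn.

\begin{theorem*}[Theorem~\ref{thm:unknown}]
Without knowing $C$, one can guarantee expected regret $\cO(Cd+d\log T)$. Given $\delta\in(0,1)$, one can guarantee $R_T=\cO(Cd+d\log T\log(2/\delta))$ with probability at least $1-\delta$. Both algorithms have polynomial-time implementations.
\end{theorem*}

\subsection{Related Works and Their Limitations}

\paragraph{Uncorrupted Pricing}
Kleinberg and Leighton~\cite{KL03} proved the rate $\Theta(\log\log T)$ for a fixed valuation. Liu, Paes Leme, and Schneider~\cite{LPS21} obtained $\cO(d\log\log T+d\log d)$ with contexts. We take from them the idea of posting a low volume quantile that depends on the current scale, and the slab estimate in Lemma~\ref{lem:slab}. Their $\Omega(d\log\log T)$ lower bound uses an $\ell_\infty/\ell_1$ normalization, so it does not conflict with our Euclidean rate. Their body is a set of candidate parameters, from which one false signal can remove $\theta^\star$ permanently.

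\paragraph{Robust Search and Pricing}
Search with a bounded number of lies was studied by Rivest et al.~\cite{RMKWS80}, and its contextual version by Krishnamurthy et al.~\cite{KLPS23}. The density updates of~\cite{PPS22} locate the valuation, but they do not certify that a price is safe. Castiglioni and Stradi~\cite{CS26}, the closest work to ours, add such a certificate by storing queries in many disjoint evidence sets. Each inaccurate query can spoil one set, and each set costs $\cO(d)$ to fill, which causes their $d^2\log T$ term. The reduction of~\cite{GGPS25} uses an uncorrupted algorithm as a black box, and multiplies its regret by $\cO(C)$. Table~\ref{tab} compares the guarantees.

\paragraph{Other Ingredients}
Relaxed, or shallow, cuts are classical in the ellipsoid method~\cite{GLS88}. Our gradient subroutine is online gradient descent~\cite{Zin03} on a quantile loss. The lower bound combines the phase counting of~\cite{KL03} with the trade-off between testing and undetected errors known from apple tasting~\cite{HLL00}. For unknown $C$, we use the matrix counter of~\cite{CS26}, with a shorter analysis. A recent preprint of Sakaue~\cite{Sak26} applies small-loss bounds in online convex optimization to contextual search. We have not compared it with our gradient subroutine or with the special case $C=0$, and we claim no priority for either.

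\begin{table}[t]
\centering\small
\caption{Regret guarantees. Those for unknown $C$ hold with probability $1-\delta$.}\label{tab}
\begin{tabular}{lcc}
\toprule
Work & Known $C$ & Unknown $C$\\
\midrule
\cite{GGPS25} & $\cO(Cd\log\log T)$ & $\cO((C/\delta+\log(T/\delta))d\log\log T)$\\
\cite{KSCM26}, $d=1$ & $\cO(C+\log T)$ & $\cO(C+\log T\log(T/\delta))$\\
\cite{CS26} & $\cO(Cd+d^2\log T)$ & $\cO(Cd+d^2\log T+d\log T\log(T/\delta))$\\
This work & $\cO(d(C+1)\Lambda)$, tight for $T\ge d^2(C+1)$ & $\cO(Cd+d\log T\log(2/\delta))$\\
\bottomrule
\end{tabular}
\end{table}

\section{Contextual Pricing with Corruptions}

\paragraph{Notation}
We write $\cB_d$ for the Euclidean unit ball, $e_1,\dots,e_d$ for the standard basis, and $[k]=\{1,\dots,k\}$. Logarithms without a base are natural, and constants hidden by $\cO,\Omega,\Theta$ in the theorems are universal. Throughout, $d\ge1$, $T\ge2$ and $0\le C\le T$ are integers, and $n=d+1$.

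\paragraph{Protocol}
The model is that of~\cite{CS26}. A vector $\theta^\star\in\cB_d$ is fixed in advance. In round $t$, the adversary chooses $u_t\in\cB_d$ with $v_t=\langle\theta^\star,u_t\rangle\ge0$. The seller posts $p_t$ and observes $Y_t\in\{0,1\}$. Outside a set of at most $C$ \emph{corrupted} rounds, $Y_t=\mathbb I\{p_t\le v_t\}$. On corrupted rounds, $Y_t$ is arbitrary.

When $C$ is known, the adversary may decide to corrupt a round after seeing $p_t$. We let $\cR(d,C,T)$ be the infimum, over randomized sellers, of the worst-case value of $\E[R_T]$ in this setting. When $C$ is unknown, the decision to corrupt is made before the seller draws $p_t$, although $Y_t$ may still depend on $p_t$.

Our algorithms post nonnegative prices, so each round has regret in $[0,1]$. If $u_t=0$, they post $0$ and change nothing. We therefore assume $u_t\ne0$ when describing them.

\section{A Cutting Procedure That Tolerates Corruptions}\label{sec:cut}

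\subsection{Algorithmic Approach}

Define a truncated cone and a lifted parameter:
\[
K_0=\{(x,s)\in\mathbb R^d\times\mathbb R:\|x\|_2\le s\le1\},\qquad z^\star=(\theta^\star,1)\in K_0 .
\]
For a context $u$ and a number $m$, let $f_{u,m}(x,s)=\langle x,u\rangle-ms$. If $v=\langle\theta^\star,u\rangle$, then $f_{u,m}(z^\star)=v-m$.

Algorithm~\ref{alg:cut} maintains a convex body $K\subseteq K_0$. Given $u$, it proposes $m\in[-1,1]$ and reports $h>0$ such that:
\begin{equation}\label{eq:query}
2\alpha\le\frac{\vol(K\cap\{f_{u,m}\le0\})}{\vol(K)}\le3\alpha,
\qquad
\max_K|f_{u,m}|\le h\le2\max_K|f_{u,m}| .
\end{equation}
Such an $m$ exists. As a function of $m$, the ratio is the distribution function of $\langle x,u\rangle/s\in[-1,1]$ for a uniform point $(x,s)$ of $K$. It is continuous, because the level sets lie in hyperplanes. The slack in Equation~\eqref{eq:query} is only needed for efficient computation; any fixed choice gives a deterministic procedure.

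\begin{algorithm}[ht]
\caption{$\Cut(\alpha)$, for $0<\alpha\le1/16$}\label{alg:cut}
\begin{algorithmic}[1]
\State Initialize $K\gets K_0$ and $\lambda\gets\alpha/(2n)$
\State \textbf{Query with $u$:} return $(m,h)$ satisfying Equation~\eqref{eq:query}
\State \textbf{Update with $b=1$:} set $K\gets K\cap\{f_{u,m}\ge-\lambda h\}$ \Comment{$u,m,h$ from the last query}
\State \textbf{Update with $b=0$:} set $K\gets K\cap\{f_{u,m}\le\lambda h\}$
\end{algorithmic}
\end{algorithm}

A query need not be followed by an update. An update is \emph{correct} if $b=\mathbb I\{m\le v\}$, and \emph{wrong} otherwise. Since $h>0$, each update keeps a small dilate of $K_0$. In particular, $K$ always contains the origin and has positive volume.

\subsection{Certifying the Valuation}

\begin{lemma}\label{lem:cert}
After at most $c$ wrong updates, $\lambda^cz^\star\in K$. Consequently, the next query satisfies $|v-m|\le\lambda^{-c}h$.
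\end{lemma}

\begin{proof}
Since $K$ is convex and contains the origin, it suffices to treat the case of exactly $c$ wrong updates. We use induction on the number of updates; initially $z^\star\in K_0$.

Suppose $\lambda^cz^\star\in K$, and write $f=f_{u,m}$. In a correct update, $f(z^\star)\ge0$ if $b=1$ and $f(z^\star)<0$ if $b=0$. In both cases $\lambda^cz^\star$ satisfies the new constraint. For a wrong update, convexity gives $\lambda^{c+1}z^\star\in K$ before the cut, and:
\[
|f(\lambda^{c+1}z^\star)|=\lambda|f(\lambda^cz^\star)|\le\lambda h .
\]
Hence this point survives either cut. Finally, $\lambda^c|v-m|=|f(\lambda^cz^\star)|\le h$.
\end{proof}

\subsection{Bounding the Number of Updates}

We first recall a standard estimate, also used in~\cite{LPS21}.

\begin{lemma}\label{lem:slab}
Let $K\subset\mathbb R^n$ be a convex body, $f$ a nonzero linear functional, and $W=\max_Kf-\min_Kf$. For every interval $I$, we have $\vol(K\cap\{f\in I\})\le n|I|\vol(K)/W$.
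\end{lemma}

\begin{proof}
Normalize $f$ to have norm one. Let $A$ be the largest $(n-1)$-dimensional volume of a section $K\cap\{f=y\}$. The slab has volume at most $A|I|$. The body contains the two cones joining the largest section to a maximizer and to a minimizer of $f$. These cones have total volume $AW/n$.
\end{proof}

The next bound holds whether or not the updates are correct.

\begin{lemma}\label{lem:count}
Suppose every update is made with $h\ge\rho$, where $\rho\in(0,1]$. Let $N_b$ be the number of updates with bit $b$. Then:
\[
\alpha N_1+N_0\log\frac1{4\alpha}\le n\log\frac2{\lambda\rho}.
\]
\end{lemma}

\begin{proof}
Consider one update, with $f=f_{u,m}$. Since $0\in K$, the range of $f$ on $K$ has length at least $\max_K|f|\ge h/2$. By Lemma~\ref{lem:slab}, each of the slabs $\{-\lambda h\le f\le0\}$ and $\{0\le f\le\lambda h\}$ contains at most a fraction $2n\lambda=\alpha$ of the volume. By Equation~\eqref{eq:query}, an update with $b=1$ removes at least a fraction $\alpha$, and an update with $b=0$ keeps at most a fraction $4\alpha$.

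On $K_0$ we have $|f|\le2$. Thus, for $\tau=\lambda\rho/2$, the set $\tau K_0\subseteq K_0$ satisfies every cut. Comparing volumes gives $(1-\alpha)^{N_1}(4\alpha)^{N_0}\ge\tau^n$, and the claim follows by taking logarithms.
\end{proof}

\section{From Cuts to Prices}\label{sec:upper}

\subsection{Algorithmic Approach}

We run one copy of \Cut{} for each level $k=0,\dots,J-1$. The parameters are:
\[
w_k=(2d)^{-8(C+2)^{k-1}}\quad(k\ge1),\qquad
\alpha_0=\frac{d^{-1/4}}{16},\qquad
\alpha_k=\sqrt{w_k}\quad(k\ge1),
\]
and $\lambda_k=\alpha_k/(2n)$. We let $J$ be the least $k\ge1$ with $w_k\le1/T$. Using $n\le2d$, we have:
\begin{equation}\label{eq:params}
\lambda_0\ge(2d)^{-6},\qquad \lambda_k\ge w_k\quad(k\ge1),\qquad J\le\lceil\Lambda\rceil+1\le3\Lambda .
\end{equation}
The task of level $k$ is to certify the valuation to accuracy $w_{k+1}=w_k^{C+2}$ if $k\ge1$, and to accuracy $w_1$ if $k=0$. Each round is assigned to the first level that cannot yet do so.

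At a level $k\ge1$, the certificate of the previous level makes underpricing cheap. At level $0$ there is no such certificate, so we pair \Cut{} with the following procedure.

\paragraph{Gradient}
For $\eta\in(0,1]$, the procedure $\Grad(\eta)$ maintains $\hat\theta\in\cB_d$, initially zero. Given $u$, it proposes $g=\langle\hat\theta,u\rangle-\eta$. An update with $b=1$ replaces $\hat\theta$ by the projection of $\hat\theta+\eta^2u$ onto $\cB_d$. An update with $b=0$ replaces it by the projection of $\hat\theta-\eta u$. The update is correct if $b=\mathbb I\{g\le v\}$, and wrong otherwise.

Algorithm~\ref{alg:explore} combines the two procedures, and Algorithm~\ref{alg:main} is the full pricing rule.

\begin{algorithm}[ht]
\caption{\Explore}\label{alg:explore}
\begin{algorithmic}[1]
\State Let $m_0$ and $g$ be the proposals of $\Cut(\alpha_0)$ and $\Grad(d^{-1/3})$ for $u_t$
\State Post $p_t=\max\{0,m_0,g\}$; set $b=1$ if $p_t=0$, and $b=Y_t$ otherwise
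\If{$b=1$}
\State Update both procedures with $1$
\Else
\State Update \Cut{} with $0$ if $p_t=m_0$; otherwise update \Grad{} with $0$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Pricing with a Known Corruption Budget}\label{alg:main}
\begin{algorithmic}[1]
\State Initialize $\Cut(\alpha_0),\dots,\Cut(\alpha_{J-1})$ and $\Grad(d^{-1/3})$
\For{$t=1,\dots,T$}
\State Query every level $j$ with $u_t$, obtaining $(m_j,h_j)$
\State Let $k$ be the least index with $h_k>\lambda_k^Cw_{k+1}$, or $k=J$ if there is none
\If{$k=0$}
\State \Explore
\Else
\State Set $\ell=\max\{0,m_{k-1}-w_k\}$
\If{$k=J$ or $m_k\le\ell$}
\State Post $\ell$; if $k<J$, update level $k$ with $1$
\Else
\State Post $m_k$ and update level $k$ with $Y_t$
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{An $\cO(d(C+1)\Lambda)$ Regret Bound}

We bound the regret of the uncorrupted rounds level by level.

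\subsubsection{Bounding the First Level}

\begin{lemma}\label{lem:grad}
Suppose $\Grad(\eta)$ receives at most $C$ wrong updates, and $N_1$ updates with $b=1$. Let $\mathcal T_b$ be the set of rounds with a correct update with bit $b$. Then:
\[
|\mathcal T_0|+\sum_{t\in\mathcal T_1}(v_t-g_t)\le\frac1{\eta^2}+\frac{5C}\eta+3\eta N_1 .
\]
\end{lemma}

\begin{proof}
The potential $\|\hat\theta-\theta^\star\|_2^2$ starts at most at $1$, and projections do not increase it. Note that $\langle\hat\theta-\theta^\star,u_t\rangle=g_t+\eta-v_t$. For $t\in\mathcal T_0$ we have $g_t>v_t$, so the potential changes by at most:
\[
-2\eta(g_t+\eta-v_t)+\eta^2\le-\eta^2 .
\]
For $t\in\mathcal T_1$ we have $g_t\le v_t$, and it changes by at most:
\[
2\eta^2(g_t+\eta-v_t)+\eta^4\le-\eta^2(v_t-g_t)+3\eta^3 .
\]
A wrong update increases it by at most $4\eta+\eta^2\le5\eta$. Since the final potential is nonnegative, summing and dividing by $\eta^2$ proves the lemma.
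\end{proof}

\begin{lemma}\label{lem:explore}
\Explore{} makes only correct updates on uncorrupted rounds. If it is called only when $h_0\ge\rho$, for some $\rho\in(0,1]$, then its uncorrupted rounds have total regret:
\[
\cO\big(d(C+1)+d\log_{2d}(1/\rho)\big).
\]
\end{lemma}

\begin{proof}
On an uncorrupted round, $b=\mathbb I\{p_t\le v_t\}$, since $v_t\ge0$. If $b=1$, both proposals are at most $v_t$. If $b=0$, the updated procedure proposed $p_t>v_t$. This proves the first claim.

Let $N_0,N_1$ count the updates of \Cut. The procedure \Grad{} also receives exactly $N_1$ updates with $b=1$. An uncorrupted round with $b=1$ has regret $v_t-p_t\le v_t-g_t$. One with $b=0$ has regret at most $1$, and is counted in $N_0$ or in $|\mathcal T_0|$. By Lemma~\ref{lem:grad}, the total is at most:
\[
N_0+d^{2/3}+5Cd^{1/3}+3d^{-1/3}N_1 .
\]
Set $L=7+\log_{2d}(1/\rho)$. By Equation~\eqref{eq:params}, $\log(2/(\lambda_0\rho))\le L\log(2d)$. Also $\log(1/(4\alpha_0))\ge\frac14\log(2d)$. Lemma~\ref{lem:count} therefore gives:
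\[
N_0\le4nL,\qquad d^{-1/3}N_1\le16\,nL\,d^{-1/12}\log(2d)=\cO(nL).\qedhere
\]
\end{proof}

\subsubsection{Bounding the Other Levels}

\begin{lemma}\label{lem:safe}
In Algorithm~\ref{alg:main}, all updates on uncorrupted rounds are correct. In every round of level $k\ge1$, we have $\ell\le v_t\le\ell+2w_k$.
\end{lemma}

\begin{proof}
We use induction on $t$. Before round $t$, each level has received at most $C$ wrong updates. If the round has level $k\ge1$, then $h_{k-1}\le\lambda_{k-1}^Cw_k$, so Lemma~\ref{lem:cert} gives $|v_t-m_{k-1}|\le w_k$. Together with $v_t\ge0$, this gives the bounds on $v_t$.

If $k<J$ and $m_k\le\ell$, the update with $1$ is therefore correct. If $k<J$ and $m_k>\ell$, the posted price is $m_k$, and the update is correct unless the round is corrupted. Level $0$ is covered by Lemma~\ref{lem:explore}.
\end{proof}

\begin{lemma}\label{lem:level}
For $1\le k<J$, the uncorrupted rounds of level $k$ have total regret at most $12n(C+2)$.
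\end{lemma}

\begin{proof}
Write $w=w_k$, and let $N_0,N_1$ count the updates of level $k$. An uncorrupted round with $b=1$ ends in a sale at a price of at least $\ell$. By Lemma~\ref{lem:safe}, its regret is at most $2w$. The total regret is thus at most $N_0+2wN_1$.

Every update has $h_k>\lambda_k^Cw_{k+1}\ge w^{2C+2}$. With $\rho=w^{2C+2}$, we have $2/(\lambda_k\rho)\le w^{-(2C+4)}$. Since $\sqrt w\le1/16$, we also have $\log(1/(4\alpha_k))\ge\frac14\log(1/w)$. Lemma~\ref{lem:count} yields:
\[
\sqrt w\,N_1+\tfrac14N_0\log(1/w)\le2n(C+2)\log(1/w).
\]
Hence $N_0\le8n(C+2)$, and $2wN_1\le4n(C+2)\sqrt w\log(1/w)\le4n(C+2)$.
\end{proof}

\subsubsection{Final Result}

\begin{theorem}\label{thm:upper}
For all $d,C,T$, Algorithm~\ref{alg:main} guarantees $R_T=\cO(d(C+1)\Lambda)$.
\end{theorem}

\begin{proof}
Corrupted rounds cost at most $C$ in total. At level $0$, we apply Lemma~\ref{lem:explore} with $\rho=\lambda_0^Cw_1\ge(2d)^{-6C-8}$, obtaining $\cO(d(C+1))$. Each of the levels $1,\dots,J-1$ costs $\cO(d(C+1))$ by Lemma~\ref{lem:level}. By Lemma~\ref{lem:safe}, the rounds of level $J$ cost at most $2w_JT\le2$. Finally, $J\le3\Lambda$.
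\end{proof}

\subsection{Time Complexity}

We count arithmetic operations and use the following standard results~\cite{GLS88,DFK91,LV06}. Suppose we are given a membership oracle for a convex body $K\subset\mathbb R^n$, and concentric balls of radii $r$ and $r'$ that are contained in $K$ and contain $K$, respectively. Then $\poly(n,\log(r'/r),\log(1/\xi))$ operations and oracle calls suffice for each of two tasks: maximizing a unit linear functional over $K$ to additive error $\xi r'$, and sampling from $K$ within total variation distance $\xi$ of the uniform distribution.

\begin{theorem}\label{thm:time}
For $\delta\in(0,1)$, Algorithm~\ref{alg:main} has a randomized implementation that runs in time $\poly(d,T,\log(1/\delta))$ and satisfies the bound of Theorem~\ref{thm:upper} with probability at least $1-\delta$. For $\delta=1/T$, it satisfies this bound in expectation.
\end{theorem}

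\begin{proof}
Only the queries need attention. Each body $K$ is the intersection of $K_0$ with at most $T$ halfspaces, so membership is easy to test. By the proof of Lemma~\ref{lem:count}, $K$ contains $\tau K_0$, and hence the ball of radius $\tau/4$ centered at $(0,\tau/2)$. Here $\tau$ is known and $\log(1/\tau)=\cO((C+1)\log(dT))$, because $w_k>1/T$ for $1\le k<J$. For the same reason, $1/\alpha_k\le\poly(d,T)$.

To compute $m$, draw $\cO(\alpha^{-2}\log(2TJ/\delta))$ nearly uniform points of $K$, and return the empirical $(5\alpha/2)$-quantile of $\langle x,u\rangle/s$. By Hoeffding's inequality, applied at the true $2\alpha$- and $3\alpha$-quantiles, the first condition in Equation~\eqref{eq:query} fails with probability at most $\delta/(TJ)$. To compute $h$, normalize $f_{u,m}$ and maximize both it and its negative over $K$. The inner ball shows that the larger maximum is at least $\tau/4$, so additive error $\tau/16$ suffices for the second condition.

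A union bound over the queries proves the first claim. The second follows because $R_T\le T$ always.
\end{proof}

\section{Handling an Unknown Budget}\label{sec:unknown}

The procedure \Explore{} does not use $C$. The budget is needed only to decide when a proposal is certified. We replace it by a counter $F$, which increases whenever a supposedly certified proposal fails a random test.

\subsection{Algorithmic Approach}

The testing probabilities in Algorithm~\ref{alg:unknown} come from the discounted matrix counter of Castiglioni and Stradi~\cite{CS26}. We call the rounds in which \Explore{} is not invoked \emph{commit rounds}.

\begin{algorithm}[ht]
\caption{Pricing with an Unknown Corruption Budget}\label{alg:unknown}
\begin{algorithmic}[1]
\Require Horizon $T$ and parameter $\beta\ge1$
\State Initialize $\Cut(\alpha_0)$, $\Grad(d^{-1/3})$, $F\gets0$, and $M\gets$ the $n\times n$ identity
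\For{$t=1,\dots,T$}
\State Query \Cut{} with $u_t$, obtaining $(m_0,h_0)$
\If{$h_0>\lambda_0^F/T$}
\State \Explore
\Else
\State Set $\tilde v_t=\max\{0,m_0\}$, $a_t=(u_t,-\tilde v_t)$, and $\gamma_t=(a_t^\top M^{-1}a_t)^{1/2}$
\State Set $q_t=\min\{1/2,8\beta\gamma_t\}$
\State Post $U_t=\tilde v_t+2/T$ with probability $q_t$, and $L_t=\max\{0,\tilde v_t-1/T\}$ otherwise
\State Set $M\gets M+a_ta_t^\top/\gamma_t$
\If{$(p_t,Y_t)=(U_t,1)$ or $(p_t,Y_t)=(L_t,0)$} \Comment{the round \emph{fails}}
\State Set $F\gets F+1$ and $M\gets(1-\frac1{2\beta})^2M$
\EndIf
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

On a commit round, let $\varepsilon_t=|v_t-\tilde v_t|=|\langle z^\star,a_t\rangle|\le1$. On other rounds, set $q_t=\gamma_t=0$. We write $M_t$ and $F_t$ for the values at the start of round $t$, and $\|z\|_M=(z^\top Mz)^{1/2}$. For every $z$, Cauchy--Schwarz gives the first inequality below, and the first implies the second:
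\begin{equation}\label{eq:matrix}
|\langle z,a_t\rangle|\le\gamma_t\|z\|_{M_t},\qquad
\|z\|_{M_t+a_ta_t^\top/\gamma_t}\le\|z\|_{M_t}+|\langle z,a_t\rangle| .
\end{equation}

\subsection{Bounding Failures and Upper Prices}

\begin{lemma}\label{lem:fail}
On every execution, $F\le2C$ and $\sum_tq_t\le32n(\beta\log(1+2T)+2C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:explore}, \Cut{} receives at most $C$ wrong updates. Once $F\ge C$, Lemma~\ref{lem:cert} gives $\varepsilon_t\le1/T$ on each commit round, so that $L_t\le v_t<U_t$. From then on, only corrupted rounds can fail. Hence $F\le2C$.

The second bound follows the determinant argument of~\cite{CS26}. Adding $a_ta_t^\top/\gamma_t$ multiplies $\det M$ by $1+\gamma_t$. A failure decreases $\log\det M$ by $-2n\log(1-\frac1{2\beta})\le2n/\beta$. Since $\|a_t\|_2\le2$, Equation~\eqref{eq:matrix} bounds every eigenvalue of $M_{T+1}$ by $(1+2T)^2$. Therefore:
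\[
\sum_t\log(1+\gamma_t)\le2n\log(1+2T)+4nC/\beta .
\]
It remains to note that $q_t\le8\beta\min\{1,\gamma_t\}\le16\beta\log(1+\gamma_t)$.
\end{proof}

\subsection{Bounding Undetected Errors}

Call a commit round \emph{inaccurate} if it is uncorrupted and $\varepsilon_t>2/T$. Let $A$ be the sum of $\varepsilon_t$ over the inaccurate rounds.

\begin{lemma}\label{lem:errors}
We have $\E[A^\beta]\le(17C+16\beta+4)^\beta$.
\end{lemma}

\begin{proof}
Let $A_t$ and $B_t$ be the sums of $\varepsilon_s$ over, respectively, the inaccurate rounds and the other commit rounds with $s<t$. Then $B_t\le C+2$. With $S_t=\|z^\star\|_{M_t}$, define:
\[
Z_t=S_t+A_t+(C+2-B_t)+8(2C-F_t)+16\beta .
\]
All five terms are nonnegative, and $Z_1\le17C+16\beta+4$. Since $A\le Z_{T+1}$, it suffices to show that $Z_t^\beta$ is a supermartingale.

Condition on everything that precedes the choice between $U_t$ and $L_t$. This includes the decision to corrupt, so it determines whether the round is inaccurate. If it is not, Equation~\eqref{eq:matrix} gives $Z_{t+1}\le Z_t$.

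Suppose the round is inaccurate, and let $\phi$ indicate that it fails. Either $U_t<v_t$ or $L_t>v_t$, so $\phi=1$ with probability at least $\min\{q_t,1-q_t\}=q_t$. By Equation~\eqref{eq:matrix} and the discount:
\[
Z_{t+1}\le Z_t+2\varepsilon_t-\phi D,\qquad D=\frac{S_t}{2\beta}+8\le\frac{Z_t}{2\beta}.
\]
Moreover, $q_tD\ge4\varepsilon_t$. If $q_t=1/2$, this follows from $D\ge8$; otherwise it follows from $\gamma_tS_t\ge\varepsilon_t$. Using $1+x\le e^x$, and $1-e^{-y}\ge y/2$ for $y\in[0,1]$, the conditional expectation satisfies:
\[
\E\big[(Z_{t+1}/Z_t)^\beta\big]\le e^{2\beta\varepsilon_t/Z_t}\,\E\big[e^{-\phi\beta D/Z_t}\big]
\le\exp\Big(\frac{2\beta\varepsilon_t}{Z_t}-\frac{q_t\beta D}{2Z_t}\Big)\le1.\qedhere
\]
\end{proof}

\subsection{Final Result}

\begin{theorem}\label{thm:unknown}
With $\beta=1$, Algorithm~\ref{alg:unknown} has expected regret $\cO(Cd+d\log T)$. With $\beta=\log_2(2/\delta)$, it guarantees $R_T=\cO(Cd+d\log T\log(2/\delta))$ with probability at least $1-\delta$. Both guarantees can be attained in time $\poly(d,T,\log(1/\delta))$.
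\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fail}, we may apply Lemma~\ref{lem:explore} with $\rho=\lambda_0^{2C}/T$. The uncorrupted calls to \Explore{} thus cost $\cO(Cd+d\log T)$.

Let $N_U$ count the rounds in which $U_t$ is posted. Rounds that are corrupted, fail, or post $U_t$ cost at most $3C+N_U$. Every other commit round sells at $L_t$ and costs at most $\varepsilon_t+1/T$, for a total of at most $A+3$. Hence:
\[
R_T\le\cO(Cd+d\log T)+N_U+A .
\]
For $\beta=1$, we conclude using $\E[N_U]=\E[\sum_tq_t]$ and Lemmas~\ref{lem:fail} and~\ref{lem:errors}.

For $\beta=\log_2(2/\delta)$, Markov's inequality and Lemma~\ref{lem:errors} give $A\le2(17C+16\beta+4)$, except with probability $2^{-\beta}=\delta/2$. Since $1+(e-1)q_t\le e^{2q_t}$, successive conditioning gives $\E[\exp(N_U-2\sum_tq_t)]\le1$. Thus $N_U\le2\sum_tq_t+\log(2/\delta)$, except with probability $\delta/2$. Lemma~\ref{lem:fail} completes the bound.

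Finally, implement the queries as in Theorem~\ref{thm:time}, with $\tau=\lambda_0^{F+1}/(2T)$ and $F\le T$. The additional failure probability is absorbed by halving $\delta$, or by setting it to $1/T$ for the expected bound.
\end{proof}

\section{The Price of Corruption}\label{sec:lower}

We return to the known-budget setting. Fix a randomized seller, and let $R$ be its worst-case expected regret.

\paragraph{The instances}
For an integer $1\le k\le\min\{d,T\}$, divide time into $k$ consecutive blocks of $N=\lfloor T/k\rfloor\ge T/(2k)$ rounds. Any remaining rounds have context zero. Block $j$ repeats the context $(e_1+e_j)/2$. The parameter is:
\[
\theta^\star=\tfrac12e_1+\sum_{j=1}^k\xi_je_j,\qquad \xi\in[0,\omega]^k,\qquad\omega=\frac1{4\sqrt k}.
\]
Then $\|\theta^\star\|_2\le3/4$. The valuation $v^{(j)}$ in block $j$ is at least $1/4$, so each lost sale costs at least $1/4$. It is an affine function of $\xi_j$ with slope $1$ if $j=1$ and $1/2$ otherwise. The valuations in earlier blocks do not depend on $\xi_j$.

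Unless stated otherwise, we run these instances \emph{without} corruption.

\subsection{The Seller Must Test Above the Valuation}

\begin{lemma}\label{lem:forced}
Fix $\xi$, a block $j$, a number $\Delta\in(0,1/8]$, and integers $0\le c\le C$ and $t\ge1$ with $2c\le t\le N$. Let $E$ be the event that at most $c$ of the first $t$ prices in block $j$ lie in $(v^{(j)},v^{(j)}+\Delta]$. Then $\Prob(E)\le2R/(t\Delta)$.
\end{lemma}

\begin{proof}
Write $v=v^{(j)}$. Form a second instance by increasing $\xi_j$ until the valuation in block $j$ is $v+\Delta$. The increase is at most $2\Delta\le1/4$, so the new parameter lies in $\cB_d$, and earlier blocks are unaffected. On this instance, the adversary reports no sale on the first $c$ prices of block $j$ that lie in $(v,v+\Delta]$. It is otherwise truthful.

Run both instances with the same seller randomness. On $E$, the two executions agree through the first $t$ rounds of block $j$. At least $t-c\ge t/2$ of these prices are at most $v$ or greater than $v+\Delta$. Each of them has regret at least $\Delta$ on the second instance. Therefore $R\ge\Prob(E)\,t\Delta/2$.
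\end{proof}

\begin{lemma}\label{lem:onescale}
For all $d,C,T$, we have $R\ge\frac1{128}\min\{d(C+1),\sqrt{(C+1)T}\}$.
\end{lemma}

\begin{proof}
Take $\xi=0$, $\Delta=1/8$, $t=N$ and $c=\min\{C,\lfloor N/2\rfloor\}$. Suppose $R\le N/32$. By Lemma~\ref{lem:forced}, each block has at least $c+1\ge\min\{C+1,N/2\}$ lost sales with probability at least $1/2$. Hence $R\ge\frac k8\min\{C+1,N/2\}$. Whether or not $R\le N/32$, it follows that:
\[
R\ge\min\Big\{\frac N{32},\frac{k(C+1)}8\Big\}\ge\frac1{64}\min\Big\{\frac Tk,\,k(C+1)\Big\}.
\]
Choose $k=\min\{d,\lceil\sqrt{T/(C+1)}\rceil\}$. Since $C\le T$, we have $k\le2\sqrt{T/(C+1)}$, and the claim follows.
\end{proof}

\subsection{The Tests Must Be Repeated at Many Scales}

A seller who has lost few sales has learned little. Its past prices are then unlikely to lie very close above the valuation, so it needs new lost sales to meet the requirement of Lemma~\ref{lem:forced} at a finer scale.

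\begin{theorem}\label{thm:lower}
If $T\ge d^2(C+1)$, then $\cR(d,C,T)=\Omega(d(C+1)\Lambda)$.
\end{theorem}

\begin{proof}
Put $\Gamma=d(C+1)\Lambda$. If $\Lambda<24$, Lemma~\ref{lem:onescale} suffices. We may therefore assume $\Lambda\ge24$ and $R\le\Gamma$. Take $k=d$, and draw $\xi$ uniformly from $[0,\omega]^d$.

\paragraph{Step 1. Choosing the scales}
Define:
\[
Q=\lceil700\,d\,\Gamma\rceil,\qquad B=2C+4,\qquad t_i=Q^{B^i},\qquad\Delta_i=\frac{8\Gamma}{t_i},\qquad I=\lfloor\Lambda/4\rfloor\ge\Lambda/5 .
\]
We check that $t_I\le N$. By Equation~\eqref{eq:Lambda}, $\log_{2d}T\ge\frac12(C+2)^\Lambda$. In particular $T\ge16$, so $N\ge T/(2d)\ge\sqrt T/2\ge T^{1/4}$. Also, $Q\le701d^2(C+1)\Lambda$ gives $\log_{2d}Q\le12+C+\Lambda\le(C+2)\Lambda$. Since $\Lambda\ge24$ and $B\le(C+2)^2$:
\[
\frac{\log N}{\log Q}\ge\frac{(C+2)^{\Lambda-1}}{8\Lambda}\ge(C+2)^{\Lambda/2}\ge B^I .
\]

Fix a block $j$, write $v=v^{(j)}$, and number its rounds from $1$. Split the first $t_I$ of them into windows $W_0=[t_0]$ and $W_i=[t_i]\setminus[t_{i-1}]$. Let $n_i$ be the number of lost sales in $W_i$, and set:
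\[
X_i=\sum_{l=0}^in_lB^{l-i}.
\]

\paragraph{Step 2. Few lost sales give little precision}
Fix $0\le i<I$. Let $G_i$ be the event that $X_i\le C+1$ and one of the first $t_i$ prices of the block lies in $(v,v+\Delta_{i+1}]$. We claim that $\Prob(G_i)\le1/4$.

Condition on the seller's randomness and on all coordinates of $\xi$ other than $\xi_j$. This fixes the history before block $j$, and leaves $v$ uniform on an interval of length at least $\omega/2=1/(8\sqrt d)$. The first $t_i$ prices of the block are then determined by the set $S\subseteq[t_i]$ of rounds without a sale.

Give each $S\subseteq[t_i]$ the weight $\prod_{l\le i}t_l^{-2|S\cap W_l|}$. Since $t_l=t_i^{B^{l-i}}$, this weight is $t_i^{-2X_i}$, where $X_i$ is computed from $S$. The total weight is:
\[
\prod_{l\le i}(1+t_l^{-2})^{|W_l|}\le\exp\Big(\sum_{l\le i}1/t_l\Big)\le e .
\]
Thus at most $e\,t_i^{2C+2}$ sets have $X_i\le C+1$, and together they produce at most $e\,t_i^{2C+3}$ prices. On $G_i$, the valuation lies within $\Delta_{i+1}=8\Gamma/t_i^{2C+4}$ below one of these prices. Therefore:
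\[
\Prob(G_i)\le e\,t_i^{2C+3}\cdot\frac{8\Gamma}{t_i^{2C+4}}\cdot8\sqrt d\le\frac{64e\sqrt d\,\Gamma}Q\le\frac14 .
\]

\paragraph{Step 3. Summing over scales and blocks}
Apply Lemma~\ref{lem:forced} with $c=C$, $t=t_{i+1}$ and $\Delta=\Delta_{i+1}$. Its hypotheses hold because $Q\ge700\Gamma$. As $R\le\Gamma$, with probability at least $3/4$, at least $C+1$ of the first $t_{i+1}$ prices lie in $(v,v+\Delta_{i+1}]$.

With probability at least $1/2$, this happens and $G_i$ does not. In that case either $X_i>C+1$, or all these prices belong to $W_{i+1}$, so that $n_{i+1}\ge C+1$. Hence $\E[X_i+n_{i+1}]\ge(C+1)/2$. On the other hand, summing the geometric series gives:
\[
\sum_{i=0}^{I-1}(X_i+n_{i+1})\le\Big(\frac B{B-1}+1\Big)\sum_{l=0}^In_l\le3\sum_{l=0}^In_l .
\]
Each block therefore loses at least $I(C+1)/6$ sales in expectation. Each lost sale costs at least $1/4$, so $R\ge dI(C+1)/24\ge\Gamma/120$.
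\end{proof}

\subsection{Short Horizons}

\begin{theorem}\label{thm:short}
If $T<d^2(C+1)$, then:
\[
\Omega\Big(\sqrt{(C+1)T}+\min\{d,T^{2/3}\}\Big)\le\cR(d,C,T)\le\cO\Big(\min\big\{d(C+1),\ \sqrt{CT}+T^{2/3}\big\}\Big).
\]
The bounds match if $C=\cO(1)$, if $C\ge T^{1/3}$, or if $d\ge T^{2/3}$.
\end{theorem}

\begin{proof}
In this range $\Lambda\le2$, so Theorem~\ref{thm:upper} gives the first upper bound. For the second, run $\Grad(\eta)$ alone with $\eta=\max\{T^{-1/3},\sqrt{C/T}\}$. Post $\max\{0,g\}$, and update with $1$ if $g\le0$ and with $Y_t$ otherwise. By Lemma~\ref{lem:grad}, the regret is at most $C+\eta^{-2}+5C/\eta+3\eta T=\cO(\sqrt{CT}+T^{2/3})$.

The first term of the lower bound is Lemma~\ref{lem:onescale}. For the second, take $k=\min\{d,\lfloor T^{2/3}\rfloor\}$, so that $N\ge\sqrt k/2$. Draw the $\xi_j$ independently and uniformly from $\{0,\omega\}$. Fix the seller's randomness and all coordinates except $\xi_j$. The two possible valuations $v<v'$ in block $j$ differ by at least $\omega/2$.

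If the execution with valuation $v$ posts a price above $v$ in this block, it loses at least $1/4$. Otherwise the two executions agree throughout the block, and the one with valuation $v'$ loses at least $N\omega/2\ge1/16$. Each block thus has expected regret at least $1/32$, and $R\ge k/32$.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item The bounds of Theorem~\ref{thm:short} leave a gap when $d^{3/2}<T<d^2(C+1)$ and $C$ is superconstant but smaller than $T^{1/3}$. We conjecture that the rate in this range is $d+\sqrt{CT}$.
\item Our lower bound uses an adversary who sees the price before deciding to corrupt, as the known-budget model allows. Against deterministic sellers this is no extra power. It remains open whether a randomized seller can attain $\cO(C+d\log T)$ against the weaker adversary of Section~\ref{sec:unknown}.
\item Our efficient implementation samples from convex bodies. Can the optimal rate be attained in deterministic polynomial time?
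\end{itemize}

\end{document}
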